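\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\dv}{\operatorname{\mathbf{dim}}}
\newcommand{\SP}{\mathsf{\#P}}
\newcommand{\GapP}{\mathsf{GapP}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\CeP}{\mathsf{C_{=}P}}
\newcommand{\QMA}{\mathsf{QMA}}

\title{Every nonnegative $\GapP$ function is a Kronecker coefficient\\ in exponential notation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
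\maketitle

\begin{abstract}
A partition is in exponential notation if its distinct parts and their multiplicities are written in binary. For every $f\in\GapP$ we construct, in polynomial time, three partitions in this notation whose Kronecker coefficient is $\max\{f,0\}$. In this notation, therefore, Kronecker positivity and the one-body quantum marginal problem are $\PP$-hard, and no $\SP$ rule gives even the coefficients that are $0$ or $1$, unless the polynomial hierarchy collapses. This proves the exponential-notation version of Pak's conjecture that Kronecker coefficients have no combinatorial interpretation. In contrast, we show that Littlewood-Richardson positivity lies in $\NP\cap\coNP$ in the same notation. The conjecture remains open for partitions given as lists of parts.
\end{abstract}

\section{Introduction}

The \emph{Kronecker coefficient} $g(\la,\mu,\nu)$ counts the copies of the Specht module of shape $\nu$ in the tensor product of the Specht modules of shapes $\la$ and $\mu$. Stanley's Problem~10 \cite{Sta00} asks for a positive rule for these numbers, like the rule for the Littlewood-Richardson coefficients $c^\nu_{\la\mu}$. Formally, one asks for membership in $\SP$. Only signed rules are known in general, and Pak has conjectured that there is no positive one, unless the polynomial hierarchy collapses \cite[Conj.~9.1]{Pak22}, \cite[Conj.~4.7]{Pan23}. A theorem of this kind holds for the squares of the characters of $S_n$ \cite{IPP24}. The known hardness results for Kronecker coefficients and their reduced version \cite{IMW17,IP24} give $\NP$-hardness and $\SP$-hardness, and both are compatible with a positive rule.

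The question depends on how partitions are written down. We use \emph{exponential notation}
\[
\la=(a_1^{m_1},\ldots,a_r^{m_r}),\qquad a_1>\cdots>a_r>0,
\]
with all $a_i$ and $m_i$ in binary. Unlike a binary list of parts, this encoding is preserved by transposition, so it respects the symmetry $g(\la,\mu,\nu)=g(\la',\mu',\nu)$. It is also the natural way to write a degenerate spectrum. Our main result says that in this notation the Kronecker coefficients contain every nonnegative number that has a signed rule.

\begin{theorem}\label{thm:main}
Let $f\in\GapP$. There is a polynomial-time algorithm which, on input $I$, outputs partitions $\la,\mu,\nu$ of equal size in exponential notation such that
\[
g(\la,\mu,\nu)=\max\{f(I),0\}.
\]
Moreover, if $f(I)\le0$, then $g(t\la,t\mu,t\nu)=0$ for all $t\ge1$.
\end{theorem}

For example, plethysm coefficients \cite{CHP26} and squared characters \cite{IPP24} are nonnegative $\GapP$ functions. So each of them is a Kronecker coefficient of a triple that can be written down without evaluating it.

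A coefficient given in exponential notation may have exponentially many digits, which by itself keeps it out of $\SP$. The following corollary concerns the smallest coefficients, where size is no obstruction.

\begin{cor}[Pak's conjecture in exponential notation]\label{cor:pak}
Suppose that a $\SP$ function agrees with $g(\la,\mu,\nu)$ on all triples in exponential notation with $g(\la,\mu,\nu)\le1$. Then $\CeP\subseteq\NP$, and the polynomial hierarchy collapses to $\NP$.
\end{cor}
\begin{proof}
For $F\in\GapP$ apply Theorem~\ref{thm:main} to $f=1-F^2$. We obtain a $\SP$ function which is $1$ where $F=0$, and $0$ elsewhere. So $\CeP\subseteq\NP$, and $\CeP$ contains $\coNP$.
\end{proof}

\begin{cor}\label{cor:pp}
For $\la,\mu,\nu$ in exponential notation, both of the following problems are $\PP$-hard under many-one reductions: deciding if $g(\la,\mu,\nu)>0$, and deciding if $g(t\la,t\mu,t\nu)>0$ for some $t\ge1$.
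\end{cor}
\begin{proof}
A language in $\PP$ has the form $\{I\mid f(I)>0\}$ with $f\in\GapP$. Apply Theorem~\ref{thm:main}.
\end{proof}

The second problem is the one-body quantum marginal problem. It asks whether the normalized partitions are the three local spectra of a pure state \cite{Kly04,CHM07}. For spectra given as lists it lies in $\NP\cap\coNP$ \cite{BCMW17}.

Ikenmeyer and Panova \cite{IP24} proved that $g(\la,\mu,\nu)$ is the reduced Kronecker coefficient of the triple
$\big(\nu_1^{\ell(\la)}+\la,\ \nu_1^{\ell(\mu)}+\mu,\ (\nu_1^{\ell(\la)+\ell(\mu)},\nu)\big)$.
This triple is computable in polynomial time in exponential notation. Hence the first assertion of Theorem~\ref{thm:main}, Corollary~\ref{cor:pak}, and the first part of Corollary~\ref{cor:pp} also hold for reduced Kronecker coefficients.

One might suspect that a short encoding makes every family of structure constants this hard. Our second result shows that it does not.

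\begin{theorem}\label{thm:lr}
For $\la,\mu,\nu$ in exponential notation, deciding if $c^\nu_{\la\mu}>0$ is in $\NP\cap\coNP$.
\end{theorem}

So positivity of a Littlewood-Richardson coefficient has a short certificate even when its tableaux are exponentially large. Positivity of a Kronecker coefficient has none, unless $\NP=\coNP$.

We do not settle Stanley's problem or Pak's conjecture for partitions given as lists of parts, in unary or in binary, which is how they are usually posed. Two of the three partitions in Theorem~\ref{thm:main} have exponentially many rows. Some such feature is unavoidable: for unary input Kronecker positivity is in $\QMA$ \cite{BCG24}, so a unary version of Theorem~\ref{thm:main} would give $\PP\subseteq\QMA$, compare \cite[\S1.2]{IS23}.

\subsection{Background and definitions}

We follow \cite{Mac} for partitions and symmetric functions. The size, length and transpose of $\la$ are $|\la|$, $\ell(\la)$ and $\la'$. Sums and multiples of partitions are taken row by row, and $(k^d)$ is the rectangle with $d$ rows of length $k$. An \emph{alphabet} is a finite sum of monomials, called its \emph{letters}, with repetitions allowed. We write $s_\la[X]$ for the Schur polynomial in the letters of $X$, and $h_k=s_{(k)}$. The Kronecker coefficients are determined by
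\begin{equation}\label{eq:kron}
s_\nu[XY]=\sum_{\la,\mu}g(\la,\mu,\nu)\,s_\la[X]\,s_\mu[Y].
\end{equation}
The \emph{zero triple} is $((1,1),(2),(2))$. Its Kronecker coefficient vanishes, and so do those of all its multiples. By $O(z^k)$ we denote a polynomial divisible by $z^k$.

A function is in $\SP$ if it counts witnesses of polynomial length that can be recognized in polynomial time, and in $\GapP$ if it is a difference of two such functions. The class $\GapP$ is closed under sums and products. The languages $\{f>0\}$ and $\{f=0\}$ with $f\in\GapP$ form the classes $\PP$ and $\CeP$, see \cite{FFK94}. All integers in the input and output of our algorithms are in binary.

\subsection{Related work}

For lists of parts, the Kronecker coefficients are in $\GapP$ \cite{BI08}. For unary input they are in the quantum counting class $\mathsf{\#BQP}$ \cite{IS23}, and their positivity is $\NP$-hard \cite{IMW17}. Positive rules are known when one partition is a hook \cite{Bla17}, and, by recent work of Lauda and Panova, when one partition has two rows \cite{LP26}. Pak and Slonim \cite{PS26} give a $\SP$ function that is correct on almost all triples. For lists of parts, Littlewood-Richardson positivity is decidable in polynomial time, as a consequence of the saturation theorem \cite{KT99}.

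The closest precedent for our source of hardness lies outside representation theory. Gopalan, Nisan and Roughgarden \cite{GNR15} showed that it is $\SP$-hard to optimize over the polytope of Chow parameters of Boolean functions. Their objective is essentially the lowest degree of an elementary symmetric function at a product of binomials. In Lemma~\ref{lem:sea} we pad such a product so that this degree is a known number plus a prescribed hard one.

Lemma~\ref{lem:levi} is a reduction to a Levi subgroup of a known kind, see \cite{Man15,Val20}. Encoding linear equations by marginals of three-dimensional arrays goes back to discrete tomography, see \cite{DO06,IMW17}. Here we use the reduction to build alphabets of exponential size from polynomially many rectangles. The proof of Theorem~\ref{thm:lr} rests on the theory of Schur sequences of Derksen and Weyman \cite{DW11}, and on an accelerated form of the reflection algorithm of Kac and Katz \cite{Kac90,Kat96}.

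\section{Setting up the proof of Theorem~\ref{thm:main}}

We call an alphabet \emph{binomial} if it is given as a product
\[
V=(1+z^{u_1})\cdots(1+z^{u_m})
\]
with $m\ge1$ and positive integers $u_j$. It has $2^m$ letters. In this section we deduce Theorem~\ref{thm:main} from the following statement, which is proved in \S\ref{sec:sym}.

\begin{theorem}\label{thm:binom}
Let $V_1,\ldots,V_R$ be binomial alphabets and let $e$ be an integer. Let $\ga^1,\ldots,\ga^R$ be nonempty partitions in exponential notation, where $\ell(\ga^r)$ is at most the number of letters of $V_r$. One can compute in polynomial time a triple $(\la,\mu,\nu)$ in exponential notation such that for all $t\ge1$
\[
g(t\la,t\mu,t\nu)=[z^{te}]\ \prod_{r=1}^R s_{t\ga^r}[V_r].
\]
\end{theorem}

We start from a standard fact about subset sums.

\begin{lemma}\label{lem:subset}
Let $F\in\SP$. On input $I$ one can compute in polynomial time positive integers $w_1,\ldots,w_m$ and $b\le w_1+\cdots+w_m$ such that $F(I)=\#\{\eps\in\{0,1\}^m\mid w\cdot\eps=b\}$.
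\end{lemma}
\begin{proof}
Write $F(I)$ as the number of accepted inputs of a circuit of NAND gates. For a gate with inputs $x,y$ and output $v$, take a new variable $v'$ and the equation $x+y+2v+v'=3$. For given $x,y\in\{0,1\}$ it has exactly one $0/1$ solution, and there $v$ is the value of the gate. Add an equation $x+\bar x=1$, with $\bar x$ new, for each input $x$ of the circuit, and an equation setting the output to $1$. In every equation the coefficients are nonnegative and have sum at most $5$. Multiply the $i$-th equation by $6^i$ and add them up. No carries occur, so the $0/1$ solutions are unchanged.
\end{proof}

For positive integers $w_1,\ldots,w_m$ put
\[
\varphi_w(a):=\sum_{\eps\in\{0,1\}^m}\max\{a-w\cdot\eps,\,0\}.
\]
Comparing the summands for each $\eps$ gives
\begin{equation}\label{eq:second}
\varphi_w(b-1)-2\varphi_w(b)+\varphi_w(b+1)=\#\{\eps\mid w\cdot\eps=b\}.
\end{equation}
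The next lemma places $\varphi_w(a)$ in an exponent, without computing it.

\begin{lemma}\label{lem:sea}
Let $w_1,\ldots,w_m$ be positive integers with sum $S$, and let $0\le a\le S+1$, $|\theta|\le2$ and $M\ge3$ be integers. One can compute in polynomial time a binomial alphabet $V$ and integers $n\ge1$ and $E$ such that, with $k:=ME+\theta\varphi_w(a)$,
\[
s_{(1^n)}[V]=z^{k}\big(1+O(z^{M-2})\big)
\qquad\text{and}\qquad
s_{(t^n)}[V]=O(z^{tk})\quad\text{for all }t\ge1.
\]
\end{lemma}
\begin{proof}
Take the least $L$ with $2^L>S$, and set
\[
V:=\prod_{j=1}^m\big(1+z^{Mw_j}\big)\cdot\prod_{i=0}^{L-1}\big(1+z^{M2^i}\big)\cdot\big(1+z^{M2^L+\theta}\big).
\]
The letters are indexed by the pairs $(\eps,v)$ with $\eps\in\{0,1\}^m$ and $0\le v<2^{L+1}$. The exponent of such a letter is $M(w\cdot\eps+v)$, plus $\theta$ if $v\ge2^L$.

Let $c:=2^L+a-1$, so that $S\le c<2^{L+1}$, and let $\Omega$ be the set of pairs with $w\cdot\eps+v\le c$. For each $\eps$, the quantity $w\cdot\eps+v$ takes on $\Omega$ each of the values $w\cdot\eps,\ldots,c$ exactly once. We have $\sum_\eps w\cdot\eps=2^{m-1}S$ and $\sum_\eps(w\cdot\eps)^2=2^{m-2}(S^2+\sum_jw_j^2)$. Hence the numbers
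\begin{align*}
n&:=|\Omega|=2^m(c+1)-2^{m-1}S,\\
E&:=\sum_{(\eps,v)\in\Omega}(w\cdot\eps+v)=2^{m-1}c(c+1)-2^{m-3}\Big(S^2+\sum_jw_j^2-2S\Big)
\end{align*}
are computable in polynomial time. The number of pairs in $\Omega$ with $v\ge2^L$ is $\varphi_w(a)$. So the product of the letters in $\Omega$ is $z^k$.

The exponent of any letter outside $\Omega$ exceeds that of any letter in $\Omega$ by at least $M-|\theta|\ge M-2$. Since $s_{(1^n)}[V]$ is the sum of the products over all sets of $n$ letters, the first formula follows. Each of the $t$ columns of a semistandard tableau of shape $(t^n)$ is a set of $n$ letters, which gives the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $f=F_1-F_2$ with $F_1,F_2\in\SP$. Let $(w,b)$ and $(w',b')$ be the instances that Lemma~\ref{lem:subset} gives for $F_1(I)$ and $F_2(I)$. If $w$ has $m$ entries, put $K:=2^m$ and $M:=K+3$. Then $f(I)\le K$.

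Apply Lemma~\ref{lem:sea} six times with this $M$: to $w$ with
\[
(a,\theta)=(b-1,-1),\ (b,2),\ (b+1,-1),
\]
and to $w'$ with
\[
(a,\theta)=(b'-1,1),\ (b',-2),\ (b'+1,1).
\]
Call the results $(V_r,n_r,E_r)$ for $1\le r\le6$, and put $e_0:=M(E_1+\cdots+E_6)$. By \eqref{eq:second}, the six numbers $k$ add up to $e_0-f(I)$. Therefore
\[
\prod_{r=1}^6s_{(1^{n_r})}[V_r]=z^{e_0-f(I)}\big(1+O(z^{K+1})\big).
\]
We also have $h_K[1+z]^2=\sum_{i=0}^K(i+1)z^i+O(z^{K+1})$. It follows that
\[
[z^{e_0-1}]\ \ h_K[1+z]^2\,\prod_{r=1}^6s_{(1^{n_r})}[V_r]=\max\{f(I),0\}.
\]
Theorem~\ref{thm:binom}, with $R=8$ and $e=e_0-1$, turns the left side into a Kronecker coefficient.

If $f(I)\le0$, then by Lemma~\ref{lem:sea} the product $\prod_rs_{(t^{n_r})}[V_r]$ is divisible by $z^{te_0}$. So the coefficient of $z^{t(e_0-1)}$ in Theorem~\ref{thm:binom} vanishes for every $t\ge1$.
\end{proof}

\section{Proofs via symmetric functions}\label{sec:sym}

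\subsection{Tools from symmetric functions}

A \emph{graded system} consists of the following data.
\begin{itemize}
\item Finitely many disjoint nonempty sets of variables $X_a$ and $Y_b$, viewed as alphabets with $p_a$ and $q_b$ letters. The indices $a,b\in\IN$ are called \emph{levels}. We put $Z_c:=\sum_{a+b=c}X_aY_b$, an alphabet with $d_c:=\sum_{a+b=c}p_aq_b$ letters.
\item Partitions $\al^a$, $\be^b$, $\kappa^c$ of lengths at most $p_a$, $q_b$, $d_c$.
\end{itemize}
Its \emph{value} is the coefficient of $\prod_as_{\al^a}[X_a]\prod_bs_{\be^b}[Y_b]$ in $\prod_cs_{\kappa^c}[Z_c]$, in the basis of products of Schur polynomials. Its \emph{$t$-th stretch} arises by multiplying all the partitions by $t$. As an input, a graded system is given by the levels, the numbers $p_a,q_b$, and the partitions in exponential notation.

\begin{lemma}\label{lem:levi}
From a graded system one can compute in polynomial time a triple $(\la,\mu,\nu)$ in exponential notation such that, for all $t\ge1$, the value of the $t$-th stretch is $g(t\la,t\mu,t\nu)$.
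\end{lemma}
\begin{proof}
By homogeneity, all stretches have value zero unless
\begin{equation}\label{eq:balance}
\sum_a|\al^a|=\sum_b|\be^b|=\sum_c|\kappa^c|=:n
\qquad\text{and}\qquad
\sum_aa|\al^a|+\sum_bb|\be^b|=\sum_cc|\kappa^c|.
\end{equation}
If \eqref{eq:balance} fails, output the zero triple. Otherwise put
\[
A_a:=n\sum_b(a+b)q_b,\qquad B_b:=n\sum_a(a+b)p_a,
\]
\[
\la^a:=\al^a+(A_a^{\,p_a}),\qquad \mu^b:=\be^b+(B_b^{\,q_b}),\qquad \nu^c:=\kappa^c+((nc)^{d_c}).
\]
Let $\la,\mu,\nu$ be the concatenations of these blocks in order of decreasing level. The widths of consecutive rectangles differ by at least $n$, so these are partitions. They have the same size and are computable in polynomial time. Stretching the system by $t$ multiplies them by $t$, so it suffices to treat $t=1$.

Let $\pi$ be a partition with at most $\sum_cd_c$ rows, cut into consecutive blocks $\pi^c$ of $d_c$ rows in order of decreasing $c$. For a new variable $\tau$ we have
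\begin{equation}\label{eq:lead}
s_\pi\Big[\sum_c\tau^cZ_c\Big]=\tau^{\sum_cc|\pi^c|}\prod_cs_{\pi^c}[Z_c]+\text{terms of lower degree in }\tau.
\end{equation}
Indeed, order the letters by decreasing level. In a semistandard tableau, no entry in row $i$ comes before the $i$-th letter. So the degree in $\tau$ is largest exactly when the rows of each block $\pi^c$ are filled with letters of $Z_c$. The same formula holds for the alphabets $\sum_a\tau^aX_a$ and $\sum_b\tau^bY_b$, whose product is $\sum_c\tau^cZ_c$.

Substitute these two alphabets into \eqref{eq:kron}, and compare the coefficients of $\tau^w$ for $w:=\sum_cc|\nu^c|$. On the left we get $\prod_cs_{\nu^c}[Z_c]$. On the right all coefficients are nonnegative, so no summand has degree above $w$. By \eqref{eq:lead} we thus get
\[
\sum g(\tilde\la,\tilde\mu,\nu)\prod_as_{\tilde\la^a}[X_a]\prod_bs_{\tilde\mu^b}[Y_b],
\]
summed over the pairs with $\sum_aa|\tilde\la^a|+\sum_bb|\tilde\mu^b|=w$. Distinct pairs give distinct basis elements. The pair $(\la,\mu)$ is among them, by \eqref{eq:balance} and because the rectangles contribute $n\sum_{a,b}(a+b)^2p_aq_b$ to both sides. Hence $g(\la,\mu,\nu)$ is the coefficient of $\prod_as_{\la^a}[X_a]\prod_bs_{\mu^b}[Y_b]$ in $\prod_cs_{\nu^c}[Z_c]$.

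Write $\det X$ for the product of the letters of $X$. Adding a rectangle of full height multiplies a Schur polynomial by a power of $\det$, and
\[
\prod_c(\det Z_c)^{nc}=\prod_a(\det X_a)^{A_a}\prod_b(\det Y_b)^{B_b}.
\]
Cancelling this monomial leaves the value of the system.
\end{proof}

The next lemma shows that one rectangle can substitute an alphabet for a set of variables, however large both are.

\begin{lemma}\label{lem:subst}
Let $X$ be a set of $d$ variables. Let $Y$ be an alphabet with $d$ letters and $L$ a monomial, both in other variables. Let $F[X]$ be a symmetric polynomial in $X$, of degree at most $k$ in each variable, whose coefficients are Laurent polynomials in other variables. Then the coefficient of $s_{(k^d)}[X]$ in $F[X]\,s_{(k^d)}[XL+Y]$ is $L^{kd}F[Y/L]$.
\end{lemma}
\begin{proof}
By linearity assume $F=s_\pi$ with $\pi\subseteq(k^d)$. For $\rho\subseteq(k^d)$ let $\rho^\vee$ be the rotated complement of $\rho$ in the rectangle. Then
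$s_{(k^d)}[XL+Y]=\sum_\rho L^{kd-|\rho|}s_{\rho^\vee}[X]\,s_\rho[Y]$.
The coefficient of $s_{(k^d)}$ in $s_\pi s_{\rho^\vee}$ is $1$ if $\rho=\pi$, and $0$ otherwise. We are left with $L^{kd-|\pi|}s_\pi[Y]=L^{kd}s_\pi[Y/L]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:binom}}

\begin{proof}
Write $V_r=\prod_{j=1}^{m_r}(1+z^{u_{rj}})$ and $n_r:=|\ga^r|$, and put $T:=\sum_rn_r\sum_ju_{rj}$. The product in the theorem has degree at most $tT$. So we output the zero triple unless $0\le e\le T$.

For $u\ge2$ put $u^-:=\lfloor u/2\rfloor$ and $u^+:=\lceil u/2\rceil$. Let $U$ be the smallest set that contains $0,1,2$ and all $u_{rj}$, and that contains $u^-$ and $u^+$ together with each $u\ge2$. Repeated halving of a number produces at most two values at each stage, so $U$ has polynomial size. Put $N:=\sum_rn_rm_r+(|U|-2)T$, and note that $N\ge T$.

\medskip
\emph{The system.} The tables list the sets of variables, with their levels and their partitions $\al^a$ or $\be^b$. For now, $\omega$, $\bar\omega$, $\delta_{rj}$, $\eta_{rj}$, $\xi_r$, $\xi_{rj}$, $\zeta_u$, $\bar\zeta_u$ are independent symbols. Unless stated otherwise, $1\le j\le m_r$, and $u$ runs over the elements $u\ge2$ of $U$.
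\[
\begin{array}{l|c|l|l}
\text{sets }X_a&\text{letters}&\text{level}&\text{partition}\\\hline
x_0,\ \bar x_0&1&\omega,\ \ \bar\omega&(N-e),\ (N-T+e)\\
x_1,\ \bar x_1&1&\omega+1,\ \ \bar\omega+1&(e),\ (T-e)\\
x_u,\ \bar x_u&1&\omega+u,\ \ \bar\omega+u&(T)\\
D_{rj}\quad(0\le j\le m_r)&2^j&\delta_{rj}&(n_r^{\,2^j})\\
S_{rj}&1&\omega-\eta_{rj}&(n_r)
\end{array}
\]
\[
\begin{array}{l|c|l|l}
\text{sets }Y_b&\text{letters}&\text{level}&\text{partition}\\\hline
K_r&1&\xi_r&(n_r)\\
P_{rj},\ Q_{rj}&1&\xi_{rj},\ \ \xi_{rj}-u_{rj}&(n_r)\\
W_{rj}&2&\xi_{rj}+\eta_{rj}&(n_r,n_r)\\
L_{rj}&1&\xi_{rj}+\eta_{rj}+\delta_{r,j-1}-\delta_{rj}&((2^j-1)n_r)\\
P_u,\ Q_u&1&\zeta_u,\ \ \zeta_u-u^-&(T)\\
\bar P_u,\ \bar Q_u&1&\bar\zeta_u,\ \ \bar\zeta_u-u^-&(T)
\end{array}
\]
The factors $s_{\kappa^c}[Z_c]$ with nonempty $\kappa^c$ are
\begin{align}
&s_{\ga^r}[D_{rm_r}K_r],\label{f0}\\
&s_{(n_r^{2^j})}[D_{rj}L_{rj}+D_{r,j-1}W_{rj}],\label{f1}\\
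&s_{(n_r,n_r)}[S_{rj}W_{rj}+x_0P_{rj}+x_{u_{rj}}Q_{rj}],\label{f2}\\
&h_{n_r}[\bar x_0P_{rj}+\bar x_{u_{rj}}Q_{rj}],\label{f3}\\
&h_T[x_0P_u+x_{u^-}Q_u],\qquad h_T[x_{u^+}P_u+x_uQ_u],\label{f4}
\end{align}
and the two factors \eqref{f4} with bars on all variables.

We check that this is a graded system. The levels within each table are distinct. The terms in each bracket have the same total level, and different brackets have different total levels. It remains to see that no term is missing from a bracket.

Each level in the second table contains exactly one of the symbols $\xi_r,\xi_{rj},\zeta_u,\bar\zeta_u$, and no level in the first table contains any. So all terms of one $Z_c$ use sets $Y_b$ with the same such symbol, and each set occurs at most once. This settles \eqref{f0} and \eqref{f4}, where all sets with that symbol are present. For the others, write $\eta=\eta_{rj}$ and $\Delta=\delta_{rj}-\delta_{r,j-1}$.
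\begin{itemize}
\item In \eqref{f1}, the sets $P_{rj}$ and $Q_{rj}$ would need partners of levels $\delta_{r,j-1}+\eta$ and $\delta_{r,j-1}+\eta+u_{rj}$.
\item In \eqref{f2}, the set $L_{rj}$ would need a partner of level $\omega-\eta+\Delta$.
\item In \eqref{f3}, the sets $W_{rj}$ and $L_{rj}$ would need partners of levels $\bar\omega-\eta$ and $\bar\omega-\eta+\Delta$.
\end{itemize}
None of these levels is in the first table.

Now replace the $i$-th symbol by $(10\max U)^i$, and add a common constant to all levels to make them nonnegative. This creates no new equality between levels or between sums $a+b$. We have obtained a graded system in polynomial time.

\medskip
\emph{Its value.} We extract the prescribed Schur polynomials one set of variables at a time.

First fix $r$ and omit it from the notation. Extracting $K^n$ from \eqref{f0} leaves $s_\ga[D_m]$. Suppose that we have reached $s_\ga[D_jW_{j+1}\cdots W_m]$ with $j\ge1$. The only unused factor that involves $D_j$ or $L_j$ is \eqref{f1} with index $j$. By Lemma~\ref{lem:subst}, extracting $s_{(n^{2^j})}[D_j]$ gives
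\[
L_j^{(2^j-1)n}\,s_\ga[D_{j-1}W_j\cdots W_m],
\]
and we extract the power of $L_j$. At the end we extract $D_0^n$ and are left with $s_\ga[W_1\cdots W_m]$.

This polynomial is homogeneous of degree $n$ in each $W_j$. By Lemma~\ref{lem:subst}, multiplying by \eqref{f2} and extracting $s_{(n,n)}[W_j]\,S_j^n$ replaces $W_j$ by $x_0P_j+x_{u_j}Q_j$. Multiplying by \eqref{f3} and extracting $P_j^nQ_j^n$ sends $P_j^{n-i}Q_j^i$ to $\bar x_{u_j}^{\,n-i}\bar x_0^{\,i}$. Doing this for all $r$ and $j$, we arrive at
\[
G:=\prod_rs_{\ga^r}\Big[\prod_j\big(x_0\bar x_{u_{rj}}+x_{u_{rj}}\bar x_0\big)\Big].
\]
Give $x_u$ and $\bar x_u$ weight $u$, for all $u\in U$. Then $G$ is homogeneous of weight $T$.

Extracting $P_u^TQ_u^T$ from the product of the two factors \eqref{f4} leaves
\[
\sum_{i=0}^T(x_0x_u)^i(x_{u^-}x_{u^+})^{T-i}=h_T[x_ux_0+x_{u^-}x_{u^+}].
\]
We use these factors in order of decreasing $u$. By Lemma~\ref{lem:subst} with $d=1$, extracting $x_u^T$ replaces $x_u$ by $x_{u^-}x_{u^+}/x_0$ and multiplies by $x_0^T$. The degree hypothesis of the lemma holds at every step, because these substitutions preserve the weight and only variables of weight zero get negative exponents. We treat the barred variables in the same way.

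In the end, with $z:=x_1/x_0$ and $\bar z:=\bar x_1/\bar x_0$, we have replaced $x_u$ by $x_0z^u$ and $\bar x_u$ by $\bar x_0\bar z^u$. The result is
\[
(x_0\bar x_0)^N\prod_rs_{\ga^r}\Big[\prod_j\big(\bar z^{\,u_{rj}}+z^{u_{rj}}\big)\Big].
\]
The last extraction is that of $x_0^{N-e}x_1^e\,\bar x_0^{N-T+e}\bar x_1^{T-e}=(x_0\bar x_0)^Nz^e\bar z^{\,T-e}$. Since the product is homogeneous of degree $T$ in $z,\bar z$, the value of the system is $[z^e]\prod_rs_{\ga^r}[V_r]$.

Finally, replacing the $\ga^r$ and $e$ by $t\ga^r$ and $te$ keeps the sets of variables and their levels, and multiplies $n_r$, $T$ and $N$ by $t$. So it replaces the system by its $t$-th stretch. Lemma~\ref{lem:levi} completes the proof.
\end{proof}

\section{Proofs via quiver representations}\label{sec:quiver}

This section proves Theorem~\ref{thm:lr} and is independent of the preceding two.

\subsection{Tools from quiver representations}

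Let $Q$ be a star with three arms, some possibly empty, with $n$ vertices and all arrows pointing towards the center. We consider complex representations. The Euler form on $\IZ^n$ is
\[
\langle\al,\be\rangle=\sum_v\al_v\be_v-\sum_{v\to w}\al_v\be_w,
\]
and $\langle\dv A,\dv B\rangle=\dim\Hom(A,B)-\dim\Ext(A,B)$. Put $q(\al)=\langle\al,\al\rangle$ and $(\al,\be)=\langle\al,\be\rangle+\langle\be,\al\rangle$. The \emph{real roots} are the images of the unit vectors under the Weyl group, and each of them is nonnegative or nonpositive. A \emph{Schur root} is the dimension vector of a representation with only scalar endomorphisms. It has $q\le1$, with equality exactly if it is real. A dimension vector is \emph{sincere} if all its entries are positive.

We write $A\perp B$ if $\Hom(A,B)=\Ext(A,B)=0$. An \emph{exceptional sequence} consists of indecomposable representations $E_1,\ldots,E_s$ without self-extensions, with $E_i\perp E_j$ for $i<j$. We identify it with its sequence of dimension vectors. It is \emph{complete} if $s=n$, and then it is a basis of $\IZ^n$.

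For a linear form $\sigma$, a representation $B$ is \emph{$\sigma$-semistable} if $\sigma(\dv B)=0$ and $\sigma(\dv B')\le0$ for all subrepresentations $B'$. It is \emph{$\sigma$-stable} if moreover the inequality is strict for $0\ne B'\ne B$. A dimension vector is called (semi)stable if some representation, or equivalently a general one, is so. Sums of $\sigma$-semistable vectors are $\sigma$-semistable. We use the following results, which hold for all acyclic quivers.

\begin{enumerate}
\item[(Q1)] If $\Ext(A,B)=0$, then every representation of dimension $\dv A+\dv B$ has a subrepresentation of dimension $\dv A$ \cite{Sch92}.

\item[(Q2)] If $A\perp B$, then $B$ is $\langle\dv A,\cdot\rangle$-semistable. Conversely, if $\be$ is sincere and $\sigma$-semistable for a rational $\sigma\ne0$, then there are $A\perp B$ with $\dv B=\be$ such that $\langle\dv A,\cdot\rangle$ is a positive multiple of $\sigma$ \cite{Kin94,DW00}.

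\item[(Q3)] Positive real roots $\eps_1,\ldots,\eps_n$ form a complete exceptional sequence if and only if the product of their reflections equals the product for the unit vectors, listed in an exceptional order \cite{CB93,IS10}.

\item[(Q4)] For an exceptional sequence $E_1,\ldots,E_s$, the representations $B$ with $E_i\perp B$ for all $i$ form an exact subcategory, closed under extensions and equivalent to the representations of an acyclic quiver with $n-s$ vertices. Its simple objects, suitably ordered, complete the sequence on the right. The dual statement holds on the left \cite{GL91,Sch91}.

\item[(Q5)] A \emph{Schur sequence} is a sequence of Schur roots $\ga_1,\ldots,\ga_s$ such that, for $i<j$, we have $\langle\ga_i,\ga_j\rangle=0$ and a general representation of dimension $\ga_i+\ga_j$ has exactly one subrepresentation of dimension $\ga_i$. By \cite{DSW07} this agrees with the definition in \cite{DW11}. Every Schur sequence has a \emph{refinement}: an exceptional sequence, cut into $s$ consecutive blocks, such that $\ga_i$ is a positive combination of the $i$-th block. Every $\sigma$-semistable $\be$ is a positive integer combination of a Schur sequence of $\sigma$-stable vectors with $\langle\ga_j,\ga_i\rangle\le0$ for $i<j$ \cite[\S3--4]{DW11}.

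\item[(Q6)] Define the \emph{slope} of $\al$ as $\sigma(\al)/\sum_v\al_v$. Every representation has a unique Harder-Narasimhan filtration, whose factors are slope-semistable with decreasing slopes. If $\be^1,\ldots,\be^s$ are slope-semistable vectors with decreasing slopes, then the representations with factors of these dimensions form a locally closed set of codimension $-\sum_{i<j}\langle\be^i,\be^j\rangle$. There are no nonzero maps from a slope-semistable representation to one of smaller slope \cite{Rei03}.

\item[(Q7)] For a quiver with two vertices, a nonzero dimension vector with $q\le0$ is sincere and is a multiple of a Schur root. It is therefore semistable for some rational $\sigma\ne0$ \cite{Sch92}.
\end{enumerate}

The coefficients in a refinement are integers, since an exceptional sequence is part of a basis of $\IZ^n$. So each member of the $i$-th block is at most $\ga_i$ in every coordinate.

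\subsection{Proof of Theorem~\ref{thm:lr}}

Our certificates are complete exceptional sequences. The next two lemmas show that they can be chosen short and can be recognized quickly.

\begin{lemma}\label{lem:complete}
An exceptional sequence can be completed, on either side, by vectors whose bit size is polynomial in $n$ and in the bit size of the sequence.
\end{lemma}
\begin{proof}
By duality it suffices to complete on the right. Let $\mathcal C_i$ be the category in (Q4) for $E_1,\ldots,E_i$, so that $E_i\in\mathcal C_{i-1}$. The inclusion $\mathcal C_i\subseteq\mathcal C_{i-1}$ has a left adjoint \cite{GL91}. On an object $P$, it forms the universal extension $0\to P\to P'\to E_i^{\oplus k}\to0$ with $k=\dim\Ext(E_i,P)$, and divides $P'$ by the images of all maps from $E_i$. It sends a projective generator to a projective generator.

Since $k\le\dim E_i\cdot\dim P$, the total dimension grows by a factor of at most $1+(\dim E_i)^2$. We start with the path algebra, of dimension at most $n^2$. So $\mathcal C_s$ has a projective generator of dimension at most $n^2\prod_i(1+(\dim E_i)^2)$. The simple objects are quotients of it.
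\end{proof}

\begin{lemma}\label{lem:root}
One can decide in polynomial time whether $\be\in\IN^n$ is a real root of $Q$. Hence, by \textup{(Q3)}, complete exceptional sequences can be recognized in polynomial time.
\end{lemma}
\begin{proof}
We may assume $q(\be)=1$. Let $N$ be the central coordinate. If the $i$-th arm carries $\be_1,\ldots,\be_l$, read outwards, define its \emph{parts} by $m_{ij}:=\be_{j-1}-\be_j$ for $1\le j\le l+1$, where $\be_0=N$ and $\be_{l+1}=0$. The parts of each arm have sum $N$, and there are $r:=n+2$ parts in total.

The reflections on an arm permute its parts. The central reflection subtracts $d:=m_{11}+m_{21}+m_{31}-N$ from $N$ and from each $m_{i1}$. Also $2q(\be)=\sum m_{ij}^2-N^2$, so
\begin{equation}\label{eq:defect}
\sum_{i,j}m_{ij}(m_{i1}-m_{ij})=Nd-2.
\end{equation}
We will use that a vector with $q=1$ supported on a finite or affine subdiagram is a real root \cite[Prop.~5.10]{Kac90}.

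Put $\eta:=1/(200r^2)$. The algorithm repeatedly replaces $\be$ by a Weyl group conjugate, in such a way that a positive root stays positive. Each round begins with three tests.
\begin{itemize}
\item Reject if a coordinate is negative.
\item Accept if $N=0$ or if $\be$ is the central unit vector.
\item Reject if a part is negative. Moving it to the end of its arm would give coordinates of both signs.
\end{itemize}
Then sort each arm decreasingly. Now $d>0$ by \eqref{eq:defect}. If $d\ge\eta^2N$, apply the central reflection and start the next round.

Suppose that $d<\eta^2N$. By \eqref{eq:defect}, each part is within $\eta N$ of $0$ or of $m_{i1}$. Call it \emph{small} or \emph{large} accordingly. The two cases exclude each other, since $m_{i1}\ge N/r$. If arm $i$ has $p_i$ large parts, then $|m_{i1}/N-1/p_i|\le r\eta$. Hence
\[
\Big|\frac1{p_1}+\frac1{p_2}+\frac1{p_3}-1\Big|\le3r\eta+\eta^2<\frac1{42r}.
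\]
For positive integers $p_i\le r$, the left side is either zero or at least $\min\{1/42,1/r\}$. So $(p_1,p_2,p_3)$ is a permutation of $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$.

The center and the first $p_i-1$ vertices of each arm therefore form an affine diagram. Its Weyl group $W'$ leaves the small parts unchanged. Its null root $\delta$ has central coordinate $\delta_0$, and parts $\delta_0/p_i$ in the large positions. Thus
\[
(\be,\delta)=-\sum_i\frac{\delta_0}{p_i}\cdot(\text{sum of the small parts of arm }i).
\]
If this is zero, then $\be$ is supported on the affine diagram, and we accept. Otherwise $-(\be,\cdot)$ has positive level. Then some $W'$-conjugate $\be'$ of $\be$ pairs nonpositively with all simple roots of the affine diagram. It is found in polynomial time by one translation, obtained by rounding, followed by a bounded number of reflections \cite[Ch.~6]{Kac90}. We start the next round with $\be'$. It has a positive coordinate outside the affine diagram, so it is a positive root if $\be$ is.

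Suppose that $\be'$ passes the three tests, and that its central coordinate $N'$ is at least $N/2$. The unchanged small parts are less than $N'/r$, so on each arm the greatest part is in a large position. By the choice of $\be'$, the large positions are sorted and $d\le0$. This contradicts \eqref{eq:defect}. So $N'<N/2$.

In every round, then, $N$ shrinks by a factor of at least $1-\eta^2$, and the number of rounds is polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lr}]
We may assume that $|\nu|=|\la|+|\mu|$ and that $N:=\ell(\nu)\ge\max\{\ell(\la),\ell(\mu),1\}$. Each of the vectors $\la$, $\mu$, $(-\nu_N,\ldots,-\nu_1)$ in $\IZ^N$ gives an arm of $Q$, with one vertex for each position $i$ at which the vector strictly decreases. The positions increase towards the center. At this vertex, $\be$ has the entry $i$, and the coefficient of $\sigma$ is the size of the decrease. At the center, $\be$ has the entry $N$, and the coefficient of $\sigma$ is $\la_N+\mu_N-\nu_1$. Then $\be$ is sincere and $\sigma(\be)=0$, and by saturation
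\[
c^\nu_{\la\mu}>0\quad\Longleftrightarrow\quad\be\text{ is $\sigma$-semistable},
\]
see \cite{DW00,CBG02}. These data are computable in polynomial time from the exponential notation.

\medskip
\emph{Certificates of vanishing.} A certificate is a complete exceptional sequence $\eps_1,\ldots,\eps_n$, an expansion $\be=\sum_ic_i\eps_i$ with $c_i\in\IN$, and an index $k$ with $\sigma(\sum_{i\le k}c_i\eps_i)>0$. It can be checked by Lemma~\ref{lem:root}. By (Q1) it shows that $\be$ is not semistable.

Conversely, suppose that $\be$ is not semistable. Choose a rational $\tilde\sigma$ that differs from $\sigma$ by less than $1/2$ on all vectors between $0$ and $\be$, and for which two such nonzero vectors have equal slope only if they are proportional. Let $\be^1,\ldots,\be^s$ be the dimensions of the Harder-Narasimhan factors of a general representation, with respect to $\tilde\sigma$. The factors of positive slope make up a subrepresentation on which $\tilde\sigma$ is maximal, so $\sigma$ is positive on it.

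By (Q6), the numbers $\langle\be^i,\be^j\rangle$ with $i<j$ are nonpositive and have sum zero. So they all vanish. Let $\ga_i$ be the dimension of a slope-stable subrepresentation of the $i$-th factor that has the same slope. It is a Schur root proportional to $\be^i$, so $\langle\ga_i,\ga_j\rangle=0$ for $i<j$. By (Q6) again, a general representation of dimension $\ga_i+\ga_j$ has Harder-Narasimhan factors of dimensions $\ga_i,\ga_j$. Hence it has exactly one subrepresentation of dimension $\ga_i$.

So $\ga_1,\ldots,\ga_s$ is a Schur sequence. Refining it by (Q5) and completing it by Lemma~\ref{lem:complete} gives a certificate of polynomial size.

\medskip
\emph{Certificates of positivity.} The forms for which $\be$ is semistable make up a convex cone $\Sigma$. It is cut out of the hyperplane $\sigma(\be)=0$ by the inequalities $\sigma(\be')\le0$, where $\be'$ runs over the dimensions of the subrepresentations of a general representation. A composition series shows that these $\be'$ span $\IZ^n$, so $\Sigma$ is pointed. By Carath\'eodory's theorem and Cramer's rule, every $\sigma\in\Sigma$ is a nonnegative combination of at most $n$ extremal rays, and all the numbers involved have polynomial bit size. By (Q2) each ray is spanned by a form $\langle\al,\cdot\rangle$ with $0\ne\al\in\IN^n$.

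It thus suffices to certify that $\be$ is $\langle\al,\cdot\rangle$-semistable when this form is extremal. There are two types of certificates.
\begin{itemize}
\item[(I)] A complete exceptional sequence $\eps_1,\ldots,\eps_n$ with $\al\in\IN\eps_1$ and $\be\in\sum_{i\ge2}\IN\eps_i$.
\item[(II)] Two complete exceptional sequences
\[
(\phi,\phi',\ga_1,\ldots,\ga_{k-1},\ga_{k+1},\ldots,\ga_{n-1})
\quad\text{and}\quad
(\ga_1,\ldots,\ga_{k-1},\eps,\eps',\ga_{k+1},\ldots,\ga_{n-1}),
\]
and vectors $0\ne\ga_k\in\IN\eps+\IN\eps'$ and $\ga\in\ga_k+\sum_{i<k}\IN\ga_i$, such that
\[
\al,\ga\in\IZ\phi+\IZ\phi',\qquad q(\ga)\le0,\qquad\langle\al,\ga\rangle=0,\qquad\be\in\sum_{i=1}^{n-1}\IN\ga_i.
\]
\end{itemize}
Both types can be checked in polynomial time. Type (I) proves semistability by (Q2).

For type (II), let $\mathcal C$ be the category of representations that are left perpendicular to all $\ga_i$ with $i\ne k$. By (Q4) it is the category of a quiver with two vertices, and its dimension vectors span $\IZ\phi+\IZ\phi'$. Since $q(\ga)\le0$, the two coordinates of $\ga$ with respect to the simple objects of $\mathcal C$ have the same sign. They are positive because $\ga\ge0$. By (Q7) and (Q2), applied in $\mathcal C$, there are $A\perp B$ in $\mathcal C$ with $A\ne0$ and $\dv B=\ga$. The vectors $\dv A$ and $\al$ are nonnegative and lie in the kernel of $\langle\cdot,\ga\rangle$ on this lattice, which has rank one. So they are positive multiples of each other.

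By (Q2), both $B$ and the $\ga_i$ with $i\ne k$ are $\langle\al,\cdot\rangle$-semistable. By (Q1) and the second sequence, $B$ has a subrepresentation of dimension $\ga-\ga_k$. The form $\langle\al,\cdot\rangle$ vanishes on it, so the quotient is semistable of dimension $\ga_k$. Hence $\be$ is semistable.

It remains to find a short certificate for an extremal form $\langle\al,\cdot\rangle$. By (Q5), write $\be$ as a positive combination of a Schur sequence $\ga_1,\ldots,\ga_s$ of stable vectors with $\langle\ga_j,\ga_i\rangle\le0$ for $i<j$. The $\ga_i$ are linearly independent, as they have a refinement. They stay stable for all nearby forms that vanish on each of them, and such forms lie in $\Sigma$. So extremality forces $s=n-1$.

If all $\ga_i$ are real, they form an exceptional sequence. Complete it on the left by $\eps_1$. Since $\al\ge0$ and $\langle\al,\ga_i\rangle=0$ for all $i$, we have $\al\in\IN\eps_1$. This is a certificate of type (I).

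Otherwise $q(\ga_k)\le0$ for some $k$. The $k$-th block of a refinement has at least two members, and there are at most $n$ members in total. So the refinement has the form of the second sequence in (II). Lemma~\ref{lem:complete} supplies $\phi$ and $\phi'$. Define $m_{k-1},\ldots,m_1$ in turn by
\[
m_i:=-\langle\ga_k,\ga_i\rangle-\sum_{i<j<k}m_j\langle\ga_j,\ga_i\rangle\ \ge0,
\]
and put $\ga:=\ga_k+\sum_{i<k}m_i\ga_i$. Then $\langle\ga,\ga_i\rangle=0$ for all $i\ne k$, so $\ga\in\IZ\phi+\IZ\phi'$, and the same holds for $\al$. Moreover $q(\ga)=\langle\ga,\ga_k\rangle=q(\ga_k)\le0$ and $\langle\al,\ga\rangle=0$. All these vectors have polynomial bit size, and they form a certificate of type (II).
\end{proof}

\end{document}
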